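\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\title{\bf Maximum Mass of Anisotropic Strange Stars with Curvature-Matter Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the largest mass of a static anisotropic strange star in $R+2\sigma T$ gravity for every $\sigma\geq0$, with no ansatz for the metric or the anisotropy. The matter obeys the MIT bag equation of state with bag constant $\mathfrak{B}$. We require only that the effective radial pressure does not increase outward and that the effective transverse pressure does not exceed the effective density. A comparison theorem bounds all such stars by a one-parameter family of solutions. The bound is attained by a star with a core of constant radial pressure and an envelope saturating the dominant energy condition. It equals $\mathfrak{m}(\sigma)/\sqrt{\beta}$, where $\beta=12\mathfrak{B}(1+2\sigma)(1+4\sigma)/(3+8\sigma)$, $0.41<\mathfrak{m}(\sigma)<0.70$ and $\mathfrak{m}(0)>0.65$. Every mass up to this limit is realized by a star without growing radial modes. It is found that the limit strictly decreases with the coupling parameter.
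\end{abstract}

\section{Introduction}

Compact stars contain the densest matter accessible to observation, and their limiting mass is a basic test of both matter and gravity. If strange quark matter is self-bound, some of them may be quark stars. For isotropic matter with the MIT bag equation of state (EoS), Witten \cite{Wi} obtained a maximum mass which amounts to $1.9M_{\odot}$ at $\mathfrak{B}=64\,MeV/fm^{3}$. Rhoades and Ruffini \cite{RR} bounded the mass of isotropic neutron stars by optimizing over the unknown part of the EoS.

For an anisotropic strange star, the unknown is the transverse pressure. Bowers and Liang \cite{BL} as well as Heintzmann and Hillebrandt \cite{HH} showed that anisotropy can raise the limiting mass. Horvat et al. \cite{Ho} studied pulsations with a quasi-local law for the anisotropy, and Arba\~{n}il and Malheiro \cite{AM} computed strange star sequences for two prescribed laws. Barraco et al. \cite{Ba} compared anisotropic and isotropic stars having the same mass function. Ivanov \cite{Iv}, B\"{o}hmer and Harko \cite{BH} and Andr\'{e}asson \cite{An} derived general upper bounds, but these concern compactness or redshift.

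The $f(R,T)$ theory of Harko et al. \cite{Ha} couples curvature to the trace of the energy-momentum tensor. Its linear model can be written as general relativity (GR) with redefined matter \cite{FC}. Deb et al. \cite{De} constructed anisotropic strange stars in this model, and Pretel et al. \cite{Pr} computed radial modes of isotropic stars. Sharif and Waseem \cite{SW} combined the Heintzmann metric with the bag EoS. From graphical tests at five values of $\sigma$, they concluded that their stars are stable and become more massive as $\sigma$ grows. Recently, Pandya et al. \cite{Pa} clarified the surface conditions of the model. Deshpande and Pandya \cite{DP} showed in GR that stability depends on how the anisotropy responds to a perturbation.

The maximum masses reported for anisotropic strange stars depend on a chosen metric or anisotropy law. To our knowledge, the optimum over all profiles has not been found even in GR. Here we find it for all $\sigma\geq0$. The next section reduces the field equations and introduces the comparison solutions. In section \textbf{3}, we impose the boundary conditions and prove the comparison theorem. Section \textbf{4} treats the existence, structure and stability of the heaviest stars, their dependence on $\sigma$ and explicit bounds. The last section discusses the scope of the results.

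\section{The $f(R,T)$ Field Equations}

We use the model of \cite{SW}, namely $f=R+2\sigma T$ with $\mathcal{L}_{m}=-\mathcal{P}$ and $\mathcal{P}=(p_{r}+2p_{t})/3$, whose field equations are
\begin{equation*}
G_{ij}=(1+2\sigma)T_{ij}+\sigma(T+2\mathcal{P})g_{ij}.
\end{equation*}
Densities and pressures include the factor $8\pi G$, and masses are expressed as lengths. The right side is an anisotropic source with effective density, radial pressure and transverse pressure
\begin{gather*}
\ep=(1+3\sigma)\rho-\sigma\mathcal{P},\\
p=(1+2\sigma)p_{r}-\sigma(\rho-\mathcal{P}),\qquad
q=(1+2\sigma)p_{t}-\sigma(\rho-\mathcal{P}).
\end{gather*}
This map is invertible for $\sigma\geq0$. Substitution shows that the bag EoS $p_{r}=(\rho-4\mathfrak{B})/3$ is equivalent to
\begin{equation}\label{eos}
\ep+bq=(1+b)(\beta+\gamma p),
\end{equation}
where
\begin{equation*}
b=\frac{8\sigma}{3},\qquad \gamma=\frac{3+4b}{1+b}\in[3,4),\qquad
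\beta=\frac{12\mathfrak{B}(1+2\sigma)(1+4\sigma)}{3+8\sigma}.
\end{equation*}
Both $\beta$ and $\gamma$ increase with $\sigma$.

For the interior metric $ds^{2}=e^{\chi}dt^{2}-e^{\eta}dr^{2}-r^{2}d\Omega^{2}$, we write
\begin{equation*}
x=e^{-\eta}=1-2u,\quad u=\frac{m}{r},\quad y=\frac{r\chi'}{2},\quad a=\sqrt{x},\quad n=ay.
\end{equation*}
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. The field equations become
\begin{equation}\label{fe}
2a\dot{a}=1-a^{2}-r^{2}\ep,\quad r^{2}p=a^{2}+2an-1,\quad a(\dot{a}+\dot{n})=r^{2}q-n^{2}.
\end{equation}
With $\Delta=q-p$ and $W=(1+b)\beta+(4+3b)p$, Eq.(\ref{eos}) reads $\ep+p=W-b\Delta$, and (\ref{fe}) takes the Tolman-Oppenheimer-Volkoff form
\begin{equation}\label{tov}
\dot{u}=\frac{r^{2}\ep}{2}-u,\qquad \dot{p}=(2+by)\Delta-Wy,\qquad xy=u+\frac{r^{2}p}{2}.
\end{equation}

Only one function is free in this system, whereas both metric potentials are prescribed in \cite{SW}. For the Heintzmann potentials, $x$ and $y$ are analytic for all $r>0$ and analytic in $1/r$ at infinity. Hence $r^{2}\ep$, $r^{2}p$ and $r^{2}q$ are analytic and bounded. Since $\beta r^{2}$ is unbounded, that metric cannot satisfy Eq.(\ref{eos}) on any interval. We therefore leave both potentials free.

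We consider solutions with $m(0)=0$ and $x>0$, where $m,p$ are continuous and piecewise $C^{1}$ and $\ep,q$ are bounded. Such a solution is called \emph{admissible} if
\begin{equation}\label{adm}
p\geq0,\qquad p'\leq0,\qquad q\leq\ep.
\end{equation}
By Eq.(\ref{eos}), the last condition is equivalent to $\ep\geq\beta+\gamma p$, which gives
\begin{equation}\label{mean}
\beta r^{2}\leq6u=3(1-a^{2}).
\end{equation}
The last two conditions in (\ref{adm}) are together equivalent to
\begin{equation}\label{ceil}
\Delta\leq D_{*}=\min\left\{\frac{Wy}{2+by},\ \beta+(\gamma-1)p\right\}.
\end{equation}
In the spirit of the compactness estimates \cite{An,KS}, we also introduce
\begin{equation}\label{k}
k=3a+n=\frac{5a^{2}+1+r^{2}p}{2a},\qquad a\dot{k}=1-a^{2}-n^{2}-r^{2}(\ep-q).
\end{equation}
Since $k(0)=3$ and $a^{2}+n^{2}\geq k^{2}/10$, we have $k\leq\sqrt{10}$. Thus $a\geq1/(2\sqrt{10})$, and $y$ is bounded.

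\subsection{Saturated Solutions}

A \emph{ceiling} is a function $D=r^{2}d(r,m/r^{3},p)$, with $d$ locally Lipschitz, such that $0\leq D\leq D_{*}$ when $m>0$ and $p\geq0$. Examples are $0$, $D_{*}$, and the laws of \cite{BL,Ho} with positive anisotropy cut off at $D_{*}$. The \emph{saturated solution} with central pressure $c\geq0$ solves (\ref{tov}) with $\Delta=D$.

With $w=m/r^{3}$, its equations can be written as
\begin{equation*}
w=\frac{1}{2r^{3}}\int_{0}^{r}s^{2}\big[(1+b)(\beta+3p)-bs^{2}d\big]ds,\qquad p=c+\int_{0}^{r}s\,N\,ds,
\end{equation*}
where $N=[(2+by)D-Wy]/r^{2}$ is locally Lipschitz in $(r,w,p)$. For small $r$ this is a contraction in the norm $\sup|w|+2(1+b)\sup|p|$. So the solution exists, is unique and depends on the parameters in a locally Lipschitz manner.

The solution is admissible while $p\geq0$, and the above bounds then keep it in a compact set. Hence the maximal interval on which $p\geq0$ is a finite interval $[0,\R_{c}]$, with $p(\R_{c})=0$. We put $\M_{c}=m(\R_{c})$. By continuous dependence, the set $\{(c,r):r\leq\R_{c}\}$ is closed and $\M_{c}$ is upper semicontinuous.

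For $D=D_{*}$, semicontinuity holds jointly in $(b,c)$, and the equations have two regimes:
\begin{align}\label{core}
\text{core }(y\leq y_{*}):&\quad \dot{p}=0,\qquad \ep=\frac{2W}{2+by}-p,\\\label{env}
\text{envelope }(y\geq y_{*}):&\quad \dot{p}=2(\ep-p)-(\ep+p)y,\qquad q=\ep=\beta+\gamma p,
\end{align}
where
\begin{equation*}
y_{*}(p)=2\,\frac{\beta+(\gamma-1)p}{\beta+(\gamma+1)p}\in[1,2].
\end{equation*}

The member $c=0$ has vanishing radial pressure, like the solution of Florides \cite{Fl}. Along it, $h=\dot{u}/u$ satisfies $h(0)=2$ and
\begin{equation*}
\dot{h}=(1+h)\left[2-h-h\,\frac{by(1+2y)}{2+by}\right].
\end{equation*}
The fraction is at most $5b/(1+b)$ for $y\leq2$, so $h\geq2(1+b)/(1+6b)$. The solution therefore reaches $y=2$, i.e., $u=2/5$, with $\dot{y}>0$ and ends there. At this point $\ep=\beta$ and $\beta r^{2}=2u(1+h)$, which yields
\begin{equation}\label{flo}
\M_{0}=\frac{2}{5}\R_{0},\qquad \beta\R_{0}^{2}\geq\frac{4(3+8b)}{5(1+6b)}>\frac{16}{15}.
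\end{equation}

\section{Boundary Conditions and Mass Comparison}

Matching to the Schwarzschild exterior of mass $\M$ at $r=\R$, without a surface layer, requires $m(\R)=\M$ and $p(\R)=0$. It is the effective radial pressure that must vanish \cite{Pa}. An admissible solution with these properties is an \emph{admissible star}.

For $\sigma>0$, the derivative of $m$ contains the unknown transverse pressure. We remove it by a change of variable of the type used in optimal control \cite{Go}. Let
\begin{equation}\label{S}
S=2(1-a)+b(a+n-1)=2(1-a)+b\,\frac{(1-a)^{2}+r^{2}p}{2a}.
\end{equation}
Equations (\ref{eos}) and (\ref{fe}) give
\begin{equation*}
\dot{S}=F\equiv\frac{(1+b)[\beta r^{2}-4(1-a^{2})]+2(3+4b)an-bn^{2}}{a},
\end{equation*}
which is free of $q$. At fixed $r$, admissible states lie in the convex region of the $(a,n)$-plane given by $a>0$, $n\geq0$ and (\ref{mean}). The level sets of $S$ are straight lines with tangent $\partial=b\,\partial_{a}+(2-b)\partial_{n}$. In this region,
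\begin{align}\nonumber
\partial(r^{2}p)&=4a+2bn>0,\\\nonumber
a^{2}\partial F&=(8+18b)a^{2}+2b^{2}an+(2a-bn)^{2}\\\label{mono}
&\quad+b(1+b)[4(1-a^{2})-\beta r^{2}]>0.
\end{align}
Hence $(S,p)$ are coordinates, and $F$ strictly increases with $p$ at fixed $r$ and $S$.

Starting from an admissible state, we follow its level line in the direction $-\partial$ until $p=0$. The path stays in the region, since $a$ does not increase, $a+n$ decreases and $a^{2}+2an\geq1$. We mark the end point by a tilde and define the \emph{modified mass} $\mu=r\tilde{u}$. It equals $m$ wherever $p=0$. From
\begin{equation*}
\frac{dS}{d\tilde{u}}=\frac{2+b\tilde{y}}{\tilde{a}}>0,\qquad
\tilde{a}\tilde{F}=(1+b)\beta r^{2}-\tilde{u}(2+b\tilde{y}),\qquad F\geq\tilde{F},
\end{equation*}
we obtain
\begin{equation}\label{mu}
\mu'\geq\frac{(1+b)\beta r^{2}}{2+b\mu/(r-2\mu)}>0,
\end{equation}
with equality in the first relation when $p=0$.

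To include the center, we use $v=S/r^{2}$. This is a smooth function of $(r^{2},w,p)$ equal to $2w+bp/2$ at $r=0$. Since $\Delta\rightarrow0$ there by (\ref{tov}), we have $v(0)=(1+b)\beta/3+(1+3b/2)p(0)$. An admissible star with $\Delta\leq D$ satisfies
\begin{equation}\label{sys}
rv'=V(r,v,p),\qquad p'\leq rN(r,v,p),
\end{equation}
and a saturated solution satisfies the same system with equality. Here $V=F/r^{2}-2v$ is smooth, $V_{p}>0$, and
\begin{equation*}
V(0,v,p)=-3v+(1+b)\beta+(3+9b/2)p.
\end{equation*}

We now fix such a star and raise the saturated solutions until one touches it, as in the sliding method \cite{BN}. On any interval where the star has $p=0$, it has $\Delta=Wy/(2+by)\geq D$ and is therefore saturated. In particular, a star with $p(0)=0$ is a piece of the solution $c=0$, so we may assume $p(0)>0$.

Let $c$ be the least central pressure for which $v_{c}\geq v$ somewhere on $[0,L]$, where $L=\min(\R,\R_{c})$. It exists by closedness, and $c\leq p(0)$. We claim that $z=v-v_{c}\geq0$ on $[0,L]$. Where $p_{c}>0$, this follows by continuity from smaller central pressures. On a remaining interval where $p_{c}=0$, it follows from (\ref{mu}), whose right side does not increase with $\mu$. Thus $z\geq0$, and $z$ has a zero.

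Let $\zeta=p-p_{c}$, with positive and negative parts $\zeta_{\pm}$, and let $C$ denote constants. Near a radius $r_{0}>0$ at which $z=\zeta=0$, Eq.(\ref{sys}) and $V_{p}>0$ give, almost everywhere,
\begin{equation*}
(z+\zeta_{+})'\leq C(z+\zeta_{+}),\qquad -(z+\zeta_{-})'\leq C(z+\zeta_{-}).
\end{equation*}
By Gronwall's inequality, $z$ vanishes on both sides of $r_{0}$. At any zero in $(0,L)$ we have $z'=0$, and so $\zeta=0$ by (\ref{mono}). Such a zero therefore forces $z\equiv0$.

If $z(0)=0$, then $\zeta(0)=0$, and for small $r$ we have
\begin{equation*}
rz'\leq-z+C\zeta_{+},\qquad \zeta_{+}'\leq Cr(z+\zeta_{+}).
\end{equation*}
Taking suprema over $[0,r]$ gives $\sup z\leq C\sup\zeta_{+}$ and $\sup\zeta_{+}\leq Cr^{2}\sup\zeta_{+}$. So $z$ vanishes near the center, and again $z\equiv0$.

In all cases $z(L)=0$ and $z'(L)\leq0$, whence $p(L)\leq p_{c}(L)$. If $L<\R$, both pressures vanish at $L=\R_{c}$. The star would then continue the saturated solution beyond $\R_{c}$ with $p=0$, which is impossible. Hence $\R\leq\R_{c}$, and (\ref{mu}) gives $\M=\mu_{c}(\R)\leq\M_{c}$. If $\M=\M_{c}$, then $\R=\R_{c}$ and $z=\zeta=0$ there, so the two solutions coincide. We have proved the following result.

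\begin{theorem}
Let $\sigma\geq0$ and let $D$ be a ceiling. For every admissible star with $\Delta\leq D$, there is a saturated solution with
\begin{equation*}
c\leq p(0),\qquad \R_{c}\geq\R,\qquad \M_{c}\geq\M.
\end{equation*}
The masses are equal only if the two solutions coincide. Moreover, for each $c'<c$ we have $S_{c'}<S$ at all common radii $r>0$.
\end{theorem}

Thus the largest mass and radius found with one anisotropy law are the sharp bounds for all profiles lying below that law.

\section{Physical Features of the Heaviest Strange Stars}

From now on $D=D_{*}$, so that Theorem 1 covers all admissible stars. We measure lengths in units of $\beta^{-1/2}$. Then $\beta=1$, and $b$ is the only parameter.

\subsection{Existence of the Maximum Mass}

We first show that $\M_{c}>\M_{0}$ for small $c>0$. On the common interval, $|y_{c}-y_{0}|\leq Cc$ and $y_{*}\geq2-Cc$. So $p_{c}'$ is $O(c)$, and it vanishes outside an interval of length $O(c)$ adjoining $\R_{0}$. Hence $p_{c}\geq c-O(c^{2})>0$ up to $\R_{0}$, and (\ref{mu}) gives $\M_{c}>\mu_{c}(\R_{0})\geq\M_{0}$.

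Next, any admissible star with $\M>\M_{0}$ has $\M/\R>2/5$. This is clear if $\R\leq\R_{0}$. Otherwise $\mu/r\geq2/5$ at $\R_{0}$. Wherever $\mu/r=2/5$ with $r\geq\R_{0}$, Eqs.(\ref{flo}) and (\ref{mu}) give $\mu'\geq r^{2}/2>2/5$, which proves the claim. A saturated solution of such a mass thus has $\dot{p}=2-y<0$ at its surface, and $\M_{c}$ is continuous at that $c$.

We call the solution with $c>0$ a \emph{record star} if $\M_{c'}<\M_{c}$ for all $0\leq c'<c$. Suppose that $\M>\M_{0}$ and that $\M_{c}\geq\M$ for some $c$. The least such $c$ exists by semicontinuity, and it gives a record star of mass exactly $\M$ by continuity. Applied to a record star, Theorem 1 can only return the star itself. Therefore
\begin{equation}\label{rec}
S_{c'}<S_{c}\quad\text{for all }c'<c.
\end{equation}

The central pressures of record stars are bounded when $b$ is bounded. Otherwise, take a sequence with $c\rightarrow\infty$ and $b$ convergent, and rescale lengths so that $p(0)=1$ and $\beta=1/c$. The limit solves (\ref{core}) and (\ref{env}) with $\beta=0$. It exists for all $r$ because $|\dot{p}|\leq Cp$. By scale invariance, (\ref{rec}) becomes $S(\lambda r)\leq S(r)$ for $\lambda<1$, so $S$ is nondecreasing.

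For $\beta=0$, the system for $(a,n)$ is autonomous in $\ln r$, and the orbit lies in a compact set with $a>0$. On its limit set, $S$ is a positive constant and $F=0$. By (\ref{mono}), this set is a single equilibrium. There $P=r^{2}p/2$ is positive, since $P=0$ would give $u=0$ and $S=0$. Thus $\dot{p}=-2p<0$, and the equilibrium lies inside the envelope regime, where
\begin{equation*}
\dot{u}=\gamma P-u,\qquad \dot{P}=P\,[2\gamma-(1+\gamma)y].
\end{equation*}
At the equilibrium $y=2\gamma/(1+\gamma)$, and the Jacobian matrix is
\begin{equation*}
\begin{pmatrix}-1&\gamma\\-y(1+2y)&-y\end{pmatrix}.
\end{equation*}
Its discriminant $(1-y)^{2}-4\gamma y(1+2y)$ is negative. The orbit therefore spirals, contradicting the monotonicity of $S$.

Consequently, $\M_{c}$ attains its supremum. Masses up to $\M_{0}$ are obtained by placing the surface anywhere in the solution $c=0$. With Theorem 1, this gives the sharp limit.

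\begin{theorem}
For every $\sigma\geq0$, the masses of admissible stars fill exactly the interval $(0,\M_{max}]$, where
\begin{equation*}
\M_{max}=\frac{\mathfrak{m}(\sigma)}{\sqrt{\beta}},\qquad \mathfrak{m}(\sigma)=\max_{c\geq0}\M_{c}\big|_{\beta=1},
\end{equation*}
and $\M_{c}$ is determined by Eqs.(\ref{tov}), (\ref{core}) and (\ref{env}). The maximum is attained by a record star.
\end{theorem}

\subsection{Analysis of Matter Components}

We now examine the interior of a record star. We write (\ref{core}) and (\ref{env}) as $\ep=\E(r,m,p)$ and $\dot{p}=H(r,m,p)$. Wherever $\dot{p}=0$,
\begin{equation}\label{ydot}
x\dot{y}=(1+2y)\dot{u}+r^{2}p=\tfrac{1}{2}r^{2}[(1+2y)\ep+3p]-y.
\end{equation}
The solution starts in the core regime with $\dot{u}>0$. At a first zero of $\dot{u}$ in this central core, Eqs.(\ref{core}) and (\ref{ydot}) would give $\ddot{u}=r^{2}[\ep-pby/(2+by)]>0$, which is impossible. So $\dot{u}$ and $\dot{y}$ stay positive, and the solution enters the envelope transversally at a radius $r_{1}$.

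We also need $\E_{p}>0$ in the central core. Put
\begin{equation*}
Y=\frac{r^{2}W}{x(2+by)}=y+\frac{\dot{u}}{x},\qquad Q=\frac{2xy(3+by)}{r^{2}}.
\end{equation*}
Here $W$ is constant and $Q(0)=\ep+3p\geq W$. Wherever $Q\leq W$, we have $\dot{u}\geq xy(4+by)/(2+by)$. Both $r(xy)'$ and $x\dot{y}$ are then at least $\dot{u}$, so
\begin{equation*}
\frac{\dot{Q}}{Q}\geq\frac{(4+by)(3+2by)}{(2+by)(3+by)}-2\geq0.
\end{equation*}
Thus $Q\geq W$ throughout, i.e., $Y\leq2y(3+by)/(2+by)$. As $y\leq2$, we find
\begin{equation}\label{Ep}
\E_{p}=\frac{6+6b-b(Y+y)}{2+by}\geq\frac{3+2b}{(1+b)^{2}}.
\end{equation}
This argument also applies to $c=0$. In the envelope, $\E_{p}=\gamma$, $\E_{m}=0$ and $H_{m}<0$.

The switching radii, where $y=y_{*}$, form a countable set. Indeed, $\dot{p}=\dot{y}=0$ at their accumulation points. There (\ref{ydot}) fixes $r^{2}$ as a smooth function of $p$, and $\dot{p}=0$ makes such points isolated. The coefficients in the equations for difference quotients with respect to $c$ or $b$ therefore converge almost everywhere. By dominated convergence, the solution is differentiable in these parameters. In particular, $\phi=\partial_{c}m$ and $\psi=\partial_{c}p$ satisfy
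\begin{equation}\label{jac}
\dot{\phi}=\tfrac{1}{2}r^{3}(\E_{m}\phi+\E_{p}\psi),\qquad \dot{\psi}=H_{m}\phi+H_{p}\psi.
\end{equation}
From (\ref{rec}) and the record property, we have
\begin{equation}\label{sign}
S_{m}\phi+\frac{br^{2}}{2a}\psi\geq0,\qquad
\frac{d\M_{c}}{dc}=\left[\phi+\frac{r^{3}\psi}{2(y-2)}\right]_{\R_{c}}\geq0,
\end{equation}
where $S_{m}=(2+by)/(ra)>0$.

In the central core $\psi=1$, and $\phi>0$ by (\ref{Ep}). In the adjoining envelope, $\phi$ increases while $\psi>0$. There the quantity $K=\phi\dot{p}/r-\psi\dot{u}$ obeys
\begin{equation*}
\dot{K}=(H_{p}-1)K-\frac{(\ep+p)rp}{x}\phi-r^{2}\ep\psi,\qquad K(r_{1})<0,
\end{equation*}
so it remains negative while $\psi\geq0$. At a second switching radius we would have $\dot{p}=0$ and $\dot{y}\leq0$, hence $\dot{u}\leq0$ and $K=-\psi\dot{u}$. Therefore $\psi$ must vanish before any second switch.

At its first zero, $\psi$ turns negative because $H_{m}\phi<0$. Afterwards (\ref{sign}) gives $\phi\geq0$, so $\dot{\psi}\leq H_{p}\psi$ and $\psi$ stays negative. In this range $\phi$ is strictly positive. For $b>0$, this follows from the first inequality in (\ref{sign}). For $b=0$, $\phi$ decreases to a surface value which is positive by the second. Thus $\phi>0$ on $(0,\R_{c}]$.

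Finally, define
\begin{equation*}
Z=\tfrac{1}{2}r^{3}\psi-\theta\phi,\qquad
\theta=\begin{cases}0&\text{in the core},\\2-y&\text{in the envelope}.\end{cases}
\end{equation*}
In the envelope $Z=ar\,\partial_{c}k$, and $\dot{k}=[1-a^{2}-(k-3a)^{2}]/a$. The derivative of this expression in $a$ at fixed $k$ is $(r^{2}p+n^{2}+4an-2a^{2})/a^{2}$, which is positive since $y\geq1$. As $\partial_{c}a=-\phi/(ra)<0$, the linear equation for $\partial_{c}k$ has a strictly negative source. At the surface, $Z=(y-2)\,d\M_{c}/dc\geq0$. Integrating inward gives $Z>0$ down to and including the last switching radius. There $y\leq2$, so $\psi>0$, and this radius must be $r_{1}$. Hence there is only one switch, and
\begin{equation}\label{pos}
\phi>0\ \text{on }(0,\R_{c}],\qquad Z>0\ \text{on }(0,\R_{c}),\qquad Z(\R_{c})\geq0.
\end{equation}

\begin{theorem}
Every record star consists of one core of constant radial pressure and one envelope with $q=\ep$. Its effective density does not increase outward, and $\ep\geq q\geq p\geq0$. The null, weak, strong and dominant energy conditions hold for the effective source.
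\end{theorem}

\subsection{Stability Analysis of Stellar Models}

A pulsation problem needs a law for the perturbed anisotropy \cite{DP}. As in the quasi-local approach \cite{Ho}, we keep the equilibrium law $\Delta=D_{*}(r,m,p)$ together with the bag EoS, where $r$ is the areal radius and $m$ is the Misner-Sharp mass. For a radial displacement $\xi e^{i\omega t}$, the $tr$ field equation gives the Eulerian change $\delta m=-r^{2}(\ep+p)\xi/2$. The radial conservation equation for the effective source adds $\omega^{2}e^{\eta-\chi}(\ep+p)\xi$ to the linearized pressure gradient. Thus
\begin{equation}\label{puls}
\delta m'=\frac{r^{2}}{2}(\E_{m}\delta m+\E_{p}\delta p),\qquad
\delta p'=\frac{H_{m}\delta m+H_{p}\delta p}{r}-\frac{2\omega^{2}e^{\eta-\chi}}{r^{2}}\delta m.
\end{equation}
The boundary conditions are $\delta m=O(r^{3})$ with $\delta p$ bounded at the center, and $\delta p+p'\xi=0$ at the surface.

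We apply the classical Sturm-Picone argument. Let
\begin{equation*}
\Lambda=\exp\left[-\int_{0}^{r}\left(\frac{r^{2}\E_{m}}{2}+\frac{H_{p}}{r}\right)dr\right],\qquad J=\Lambda(\phi\,\delta p-\psi\,\delta m).
\end{equation*}
Equations (\ref{jac}) and (\ref{puls}) give
\begin{equation*}
J'=-\frac{2\omega^{2}\Lambda e^{\eta-\chi}}{r^{2}}\phi\,\delta m,\qquad
\left(\frac{\delta m}{\phi}\right)'=\frac{r^{2}\E_{p}J}{2\Lambda\phi^{2}},
\end{equation*}
and the surface condition becomes $J=-2\Lambda Z\,\delta m/\R^{3}$. Near the center, $\phi\sim(1+b)r^{3}/2$ and $J=O(r^{3})$. Integration of $(J\,\overline{\delta m}/\phi)'$ therefore yields
\begin{equation*}
2\omega^{2}\int_{0}^{\R}\frac{\Lambda e^{\eta-\chi}}{r^{2}}|\delta m|^{2}dr
=\int_{0}^{\R}\frac{r^{2}\E_{p}|J|^{2}}{2\Lambda\phi^{2}}dr
+\left.\frac{2\Lambda Z|\delta m|^{2}}{r^{3}\phi}\right|_{\R}.
\end{equation*}
For record stars, the right side is nonnegative by (\ref{Ep}) and (\ref{pos}). The same holds for pieces of the solution $c=0$, where we solve (\ref{jac}) with $\psi=1$ and obtain $\phi>0$ and $Z=r^{3}/2$. For the heaviest record star, $d\M_{c}/dc=0$, so $(\phi,\psi)$ is itself a mode with $\omega=0$.

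\begin{theorem}
For every $\sigma\geq0$, each mass in $(0,\M_{max}]$ is realized by an admissible star for which all eigenvalues $\omega^{2}$ of (\ref{puls}) are real and nonnegative. The heaviest record star is marginally stable.
\end{theorem}

The radial sound speed in (\ref{puls}) is $\E_{p}^{-1/2}$. By (\ref{Ep}), it does not exceed the speed of light at least for $\sigma\leq3\sqrt{2}/8\approx0.53$.

\subsection{Role of the Coupling Parameter}

Consider the heaviest record star, and now let $(\delta m,\delta p)$ be the derivative of the static solution with respect to $b$ at fixed $c$ and $\beta=1$. It satisfies (\ref{jac}) with the additional sources $r^{3}j/2$ and $\theta j$, where $j=\partial_{b}\E$. In the envelope $j=p/(1+b)^{2}\geq0$, while in the core
\begin{equation*}
\left(1+\frac{by}{2}\right)j=1+\gamma p-q+\frac{p}{1+b}>0.
\end{equation*}
With $J$ defined as before, $J(0)=0$ and $J'=-\Lambda jZ/r$. Hence $J(\R_{c})<0$ by (\ref{pos}). On the other hand, $d\M_{c}/dc=0$ gives, at the surface,
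\begin{equation*}
J=\frac{2\Lambda(y-2)\phi}{r^{3}}\left[\delta m+\frac{r^{3}\delta p}{2(y-2)}\right]
=\frac{2\Lambda(y-2)\phi}{r^{3}}\,\partial_{b}\M_{c}.
\end{equation*}
Therefore $\partial_{b}\M_{c}<0$.

Take $0\leq b_{1}<b_{2}$. By the uniform bound on record stars and joint semicontinuity, $\M_{c}$ attains its maximum over $b_{1}\leq b\leq b_{2}$ and $c\geq0$. If this happened at some $b>b_{1}$, a small decrease of $b$ would increase the mass of the heaviest record star. So the maximum is attained only at $b_{1}$. Since $\beta$ increases with $\sigma$, we reach the following conclusion.

\begin{theorem}
The function $\mathfrak{m}(\sigma)$ is strictly decreasing on $[0,\infty)$. At fixed bag constant, so is $\M_{max}$.
\end{theorem}

\subsection{Explicit Mass Bounds}

Equation (\ref{flo}) already provides a lower bound for all $\sigma$. To improve it at $\sigma=0$, take $c=1/40$. Then $u\leq\hat{u}=43r^{2}/240$ and $y\leq\hat{y}=\frac{46}{43}\hat{u}/(1-2\hat{u})$, with equality in the core. The core ends at $y_{*}=21/11$, where $r_{1}^{2}=630/289$. Beyond it, $\dot{p}\geq-1.1(\hat{y}-21/11)$. Up to $r_{2}=\sqrt{1.09}\,r_{1}$, the pressure therefore drops by at most
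\begin{equation*}
1.1\left[\frac{23}{86}\ln\frac{1-2\hat{u}(r_{1})}{1-2\hat{u}(r_{2})}-\frac{21}{22}\ln1.09\right]<0.024<c.
\end{equation*}
Hence $\R_{c}>r_{2}$ and $\M_{c}>r_{1}\hat{u}(r_{1})+(r_{2}^{3}-r_{1}^{3})/6>0.65$.

For the upper bound, suppose that an admissible star has $\M\geq0.7$, and put $U=\M/\R$. The function $X=2m-r^{3}/3$ satisfies $X'\geq3r^{2}p$, so it is nondecreasing and $X\geq r^{3}p$. At the surface,
\begin{equation}\label{g}
0\leq X(\R)=2\M-\frac{\M^{3}}{3U^{3}}\leq g(U)\equiv1.4-\frac{0.343}{3U^{3}},
\end{equation}
since the middle expression decreases with $\M$ for $\M\geq0.7$. This implies $U>0.43$ and $y(\R)>2$.

On the outermost interval where $y\geq2$, Eq.(\ref{k}) gives $a\dot{k}\leq-n(n-2a)-r^{2}p\leq0$. At its inner end $k=5a$, while at the surface $k>5a$. So this interval contains a last radius $r_{*}$ at which $a=k(\R)/5$. By (\ref{k}),
\begin{equation*}
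r_{*}^{2}p(r_{*})\geq\Pi\equiv\frac{k(\R)^{2}}{5}-1=\frac{(5U-2)^{2}}{5(1-2U)},
\end{equation*}
and $2u\geq(4-\Pi)/5$ on $[r_{*},\R]$, with equality at $r_{*}$. From $r^{2}p\leq X/r\leq2u$ at $r_{*}$, we get $\Pi\leq2/3$ and hence $U<0.4775$. For any $\ell\leq1.4<\R$, evaluating $X$ at $\max(\ell,r_{*})$ gives
\begin{equation}\label{X}
X(\R)\geq\min\left\{\ell\,\Pi,\ \ell\left(\frac{4-\Pi}{5}-\frac{\ell^{2}}{3}\right)\right\}.
\end{equation}
Both $\Pi$ and $g$ increase with $U$, and $\ell\,\Pi-g$ is convex. There are two cases.
\begin{itemize}
\item For $U\leq0.465$, take $\ell=1.25$. Then $\Pi<0.302$, so the second entry exceeds $0.27>g(0.465)$. At $U=0.448$, the function $\ell\,\Pi-g$ exceeds $0.01$ and has slope in $(-0.09,0)$. By convexity, it is positive on the whole range.
\item For $0.465<U<0.4775$, take $\ell=0.9$. The second entry is at least $0.357>g(0.4775)$. At $U=0.465$, the function $\ell\,\Pi-g$ exceeds $0.008$ and has positive slope, so it stays positive.
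\end{itemize}
In both cases (\ref{X}) contradicts (\ref{g}). Hence, for all $\sigma\geq0$,
\begin{equation}\label{bounds}
0.41<\sqrt{\frac{16(9+64\sigma)}{375(1+16\sigma)}}<\mathfrak{m}(\sigma)<0.70,\qquad \mathfrak{m}(0)>0.65.
\end{equation}
In particular, $\M_{max}$ is of exact order $(\sigma\mathfrak{B})^{-1/2}$ for large $\sigma$. Table \textbf{1} expresses (\ref{bounds}) in physical units.

\begin{table}[h]
\caption{Bounds on $\M_{max}$ for $\mathfrak{B}=64\,MeV/fm^{3}$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $\sigma$&0&0.2&0.4&0.6&0.8\\
\hline $\beta^{-1/2}$ $(km)$&10.84&8.45&7.20&6.39&5.80\\
\hline Lower bound $(M_{\odot})$&4.76&2.69&2.17&1.88&1.69\\
\hline Upper bound $(M_{\odot})$&5.14&4.01&3.42&3.03&2.76\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Final Remarks}

We have determined the full range of masses of admissible anisotropic strange stars in $R+2\sigma T$ gravity for $\sigma\geq0$. The optimization over all transverse pressure profiles reduces to a maximum over one central pressure. This maximum is attained by a marginally stable star with a single core and a single envelope. In GR, it lies between $4.76M_{\odot}$ and $5.14M_{\odot}$ for $\mathfrak{B}=64\,MeV/fm^{3}$, compared with $1.9M_{\odot}$ for isotropic matter.

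It is found that a positive curvature-matter coupling always lowers the limit, opposite to the trend reported for the Heintzmann ansatz \cite{SW}. The ten configurations tabulated there for $\sigma=0.8$ have $\M/\R\leq0.227$ and $\R\geq7.64\,km$. With the factor $8\pi G$ included in the bag constant, (\ref{mean}) requires $\R<6.8\,km$ at such compactness. Hence no admissible anisotropy reproduces them.

The results have three limitations. First, $\mathfrak{m}(\sigma)$ is characterized exactly and enclosed by (\ref{bounds}), but we have no closed form for it. Second, the transverse pressure of the heaviest star increases through its core. If one also demands that it decrease outward, the upper bound remains valid, but we do not claim that it is sharp in this smaller class. Third, the stability result concerns linear radial perturbations with the stated anisotropy law, and nonradial modes require a separate analysis.

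\begin{thebibliography}{99}

\bibitem{Wi} Witten, E.: Phys. Rev. D \textbf{30}(1984)272.

\bibitem{RR} Rhoades, C.E. and Ruffini, R.: Phys. Rev. Lett. \textbf{32}(1974)324.

\bibitem{BL} Bowers, R.L. and Liang, E.P.T.: Astrophys. J. \textbf{188}(1974)657.

\bibitem{HH} Heintzmann, H. and Hillebrandt, W.: Astron. Astrophys. \textbf{38}(1975)51.

\bibitem{Ho} Horvat, D., Iliji\'{c}, S. and Marunovi\'{c}, A.: Class. Quantum Grav. \textbf{28}(2011)025009.

\bibitem{AM} Arba\~{n}il, J.D.V. and Malheiro, M.: J. Cosmol. Astropart. Phys. \textbf{11}(2016)012.

\bibitem{Ba} Barraco, D.E., Hamity, V.H. and Gleiser, R.J.: Phys. Rev. D \textbf{67}(2003)064003.

\bibitem{Iv} Ivanov, B.V.: Phys. Rev. D \textbf{65}(2002)104011.

\bibitem{BH} B\"{o}hmer, C.G. and Harko, T.: Class. Quantum Grav. \textbf{23}(2006)6479.

\bibitem{An} Andr\'{e}asson, H.: J. Differ. Equ. \textbf{245}(2008)2243.

\bibitem{Ha} Harko, T. et al.: Phys. Rev. D \textbf{84}(2011)024020.

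\bibitem{FC} Fisher, S.B. and Carlson, E.D.: Phys. Rev. D \textbf{100}(2019)064059.

\bibitem{De} Deb, D. et al.: Phys. Rev. D \textbf{97}(2018)084026; Mon. Not. R. Astron. Soc. \textbf{485}(2019)5652.

\bibitem{Pr} Pretel, J.M.Z. et al.: arXiv:2012.03342.

\bibitem{SW} Sharif, M. and Waseem, A.: arXiv:1912.06480.

\bibitem{Pa} Pandya, D.M., Acharya, H.R., Parekh, B.B. and Thomas, V.O.: arXiv:2611.35076.

\bibitem{DP} Deshpande, N. and Pandya, D.M.: arXiv:2612.43927.

\bibitem{KS} Karageorgis, P. and Stalker, J.G.: Class. Quantum Grav. \textbf{25}(2008)195021.

\bibitem{Fl} Florides, P.S.: Proc. R. Soc. Lond. A \textbf{337}(1974)529.

\bibitem{Go} Goh, B.S.: SIAM J. Control \textbf{4}(1966)716.

\bibitem{BN} Berestycki, H. and Nirenberg, L.: Bol. Soc. Bras. Mat. \textbf{22}(1991)1.

\end{thebibliography}
\end{document}
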